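# The Decay of Hidden Color: Molecular Fixed Points of Multiquark Evolution in Quantum Chromodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract**

Gluon exchange is widely expected to drive a multiquark state toward a universal short-distance form dominated by hidden color. We test this expectation against the complete one-loop evolution equation for any number of quarks and antiquarks with aligned helicities, and we find the opposite behavior. The slowest-evolving amplitudes are exactly the superpositions of products of ordinary mesons and baryons, with arbitrary relative momentum distributions. We prove that all other eigenfunctions lie above a gap that is uniform in conformal spin. The gap is at least 9/8 for tetraquarks, 7/8 for pentaquarks, and 5/8 for dibaryons. In these channels hidden color dies away as a power of the running coupling, and there is no universal asymptotic distribution amplitude.

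## 1. INTRODUCTION

Quantum chromodynamics (QCD) allows only one way to combine three quarks into a color singlet, but five ways to combine six. A nucleus therefore has color degrees of freedom with no counterpart in traditional nuclear physics. The review by Brodsky, de Téramond & Karliner (1) lists this hidden color among the novel predictions of QCD: Evolution toward short distances is expected to turn a pair of baryons into a state dominated by other color configurations.

The prediction goes back to Brodsky, Ji & Lepage (2), who obtained an asymptotic hidden-color fraction of 80%, and to Ji & Brodsky (3). It has since been applied to the spin-three dibaryon $d^*(2380)$ (4). In these analyses the asymptotic amplitude is the lowest polynomial in the quark momentum fractions. The recent recalculation of the six-quark anomalous dimensions by Krivenko-Emetov & Myroshnykova (5) is likewise restricted to operators without derivatives. The full spectrum is understood for three quarks (6) and for certain operators in the planar limit (7), but in neither case can color be rearranged between hadrons.

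Here we keep all color singlets and all polynomials, with three colors and any number of partons. We determine the asymptotic evolution for aligned helicities and bound the rate at which it is approached. The deuteron has mixed helicities, and Section 6.2 states which conclusions carry over to it.

## 2. THE HIDDEN-COLOR PUZZLE

The usual figure of 80% is the probability that three chosen quarks are not in a color singlet (2, 8). This number is fixed by Fermi statistics alone. The five singlets form an irreducible representation of the permutation group. The color density matrix of any antisymmetric six-quark singlet commutes with that group, so by Schur's lemma it is one-fifth of the identity. The probability is thus 80% at every scale, even for two free nucleons. To learn what evolution does, one needs a definition that involves momenta as well as color.

### 2.1. The Evolution Kernel

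Consider $n$ massless quarks and antiquarks of equal helicity in a color singlet. Write their distribution amplitude as $\phi=x_1\cdots x_n\,\psi(x)$, with norm $\|\phi\|^2=\int[dx]\,x_1\cdots x_n|\psi|^2$. At one loop (9, 10),

$$
\frac{d\phi}{d\ln Q^2}=-\frac{\alpha_s}{4\pi}\,\Gamma\phi,\qquad \Gamma=\frac{2n}{3}+2D, \tag{1}
$$

$$
D=-\sum_{i<j}T_i\cdot T_j\,h_{ij},\qquad h_{ij}=2\sum_{k=2}^{\ell_{ij}+1}\frac1k . \tag{2}
$$

Here $T_i^a$ is the color generator of parton $i$, and $\ell_{ij}+2$ is the conformal spin of the pair. Equivalently, $\ell_{ij}$ is the degree of the Gegenbauer polynomial $C^{3/2}_\ell$ in $(x_i-x_j)/(x_i+x_j)$. There is no annihilation term for equal helicities.

The kernel is self-adjoint. It preserves the orthogonal polynomials of each total degree $s$, which have conformal spin $n+s$. We treat the partons as distinguishable. Because $\Gamma$ commutes with permutations, our results then hold in every flavor multiplet.

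### 2.2. Molecular Amplitudes

Let $p$ be a partition of the partons into mesons, baryons, and antibaryons. Let $e_p$ be the corresponding product of color singlets, and let $X_1,X_2,\dots$ be the total momentum fractions of the hadrons. We call an amplitude *molecular* if it belongs to the closed span $\mathcal M$ of the functions

$$
\psi=e_p\,F(X_1,X_2,\dots), \tag{3}
$$

with $p$ and $F$ arbitrary. Each hadron in Equation 3 has its own asymptotic shape, that is, its lowest conformal spin. Quark interchange is included because all partitions are allowed.

Color identities alone can write any singlet as a sum over the $e_p$ (8, 11), but with coefficients that depend on all the $x_i$. Equation 3 is far more restrictive. For six quarks of degree $s$, at most 10 of the $5\binom{s+4}{4}$ independent amplitudes are molecular.

Let $P$ project on $\mathcal M$. The component $(1-P)\phi$ contains all the hidden color that cannot be produced by antisymmetrizing such hadrons, together with their internal excitations.

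### 2.3. The Main Result

**Theorem.** *For any color-singlet system of $n$ quarks and antiquarks with aligned helicities:*

*(a) $\Gamma\ge 2n/3$, and the eigenspace with eigenvalue $2n/3$ is exactly $\mathcal M$.*

*(b) There is a constant $\gamma_{\rm gap}>0$, depending only on the numbers of quarks and antiquarks, such that at all conformal spins*

$$
\Gamma\ \ge\ \frac{2n}{3}+\gamma_{\rm gap}\,(1-P). \tag{4}
$$

*(c) If $\bar n$ is the smaller of those two numbers, the best such constant satisfies*

$$
\gamma_{\rm gap}\ \ge\ \frac{81-11n-5\bar n}{24}. \tag{5}
$$

Equation 5 gives 9/8 for $qq\bar q\bar q$, 7/8 for $qqqq\bar q$, and 5/8 for six quarks. Part (b) also covers the larger systems for which the right side of Equation 5 is not positive. The three parts are proved in Sections 3, 4, and 5.

## 3. THE KERNEL AS A SUM OF SQUARES

We use the standard coordinate realization of collinear conformal symmetry (6, 10). Each parton carries the representation of conformal spin one, realized on square-integrable holomorphic functions in the unit disk, with $\|z^m\|^2=1/(m+1)$. The Möbius group $G$ of the disk acts unitarily by

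$$
(\pi(g)u)(z)=(g^{-1})'(z)\,u(g^{-1}z).
$$

Amplitudes become color-valued functions $\Psi(z_1,\dots,z_n)$. This space contains each amplitude of Section 2 together with its conformal descendants. Inequalities between the invariant operators $D$ and $P$ are therefore the same in both realizations. Both operators preserve the degree, so it suffices to consider polynomial $\Psi$.

With $\bar\alpha=1-\alpha$, the pair kernel is

$$
h_{12}\Psi=\int_0^1 d\alpha\,\frac{\bar\alpha}{\alpha}\Big[2\Psi-\Psi(\bar\alpha z_1+\alpha z_2,z_2)-\Psi(z_1,\bar\alpha z_2+\alpha z_1)\Big].
$$

Let $s_l$ be the adjoint of multiplication by $z^l$:

$$
s_l z^m=\frac{m-l+1}{m+1}\,z^{m-l}\quad(l\le m),\qquad s_lz^m=0\quad(l>m).
$$

The binomial theorem and the beta integral give

$$
\int_0^1 d\alpha\,\frac{\bar\alpha}{\alpha}\big[z_1^m-(\bar\alpha z_1+\alpha z_2)^m\big]=\sum_{l\ge1}\frac{z_1^l-z_2^l}{l}\,s_l z_1^m .
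$$

Thus $h_{12}=\sum_l l^{-1}(z_1^l-z_2^l)(s^{(1)}_l-s^{(2)}_l)$. Inserting this in Equation 2 and using $\sum_jT_j^a=0$ on singlets, we obtain

$$
D=\sum_{l\ge1}\frac1l\,Q_l^{a\dagger}Q_l^a,\qquad Q_l^a=\sum_iT_i^a\,s_l^{(i)} . \tag{6}
$$

Repeated color indices are summed. Representations of this type are known for sectors of $\mathcal N=4$ Yang–Mills theory (12).

It is convenient to introduce an auxiliary color-octet particle of conformal spin one, with coordinate $\zeta$, and to define

$$
\nabla\Psi=\sum_{l\ge1}\zeta^{\,l-1}\otimes|a\rangle\otimes Q_l^a\Psi .
$$

Then $\langle\Psi|D\Psi\rangle=\|\nabla\Psi\|^2$. For $\eta$ holomorphic near the closed disk, define the color current $J^a[\eta]=\sum_iT_i^a\,\eta(z_i)$. For singlet $\Psi$ and any $\Phi$,

$$
\langle J^a[\eta]\Phi\,|\,\Psi\rangle=\langle\eta'\otimes a\otimes\Phi\,|\,\nabla\Psi\rangle, \tag{7}
$$

as one checks on $\eta=z^l$.

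### 3.1. The Fixed Points

Equation 6 shows that $D\ge0$, and that its zero modes are the solutions of $Q_l^a\Psi=0$ for all $l\ge0$. Associate with a polynomial $\Psi$ the multilinear function

$$
I(v_1,\dots,v_n)=\langle\Psi\,|\,v_1(z_1)\otimes\cdots\otimes v_n(z_n)\rangle,
$$

where each $v_i(z)$ is a power series with values in the triplet or antitriplet. The zero-mode conditions say that $I$ is invariant under all $z$-dependent color rotations, that is, under $SL_3(\mathbb C[[z]])$.

These invariants were determined by Linshaw & Song (13). Their first fundamental theorem states that the polynomial $SL_N(\mathbb C[[z]])$ invariants of any number of vector and covector power series are generated by the Taylor coefficients of the vector–covector contractions, the determinants of $N$ vectors, and the determinants of $N$ covectors.

Hence $I$ is a sum of products of such coefficients, with each parton occurring once in each product. Each factor projects two or three partons on a color singlet and sets their coordinates equal. Restriction to equal coordinates selects the lowest conformal spin of that group of partons, and the Taylor coefficients run over a basis of this representation. The products therefore span exactly the polynomials in $\mathcal M$. Conversely, each such product is invariant. This proves part (a).

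## 4. A GAP FOR ANY NUMBER OF QUARKS

At fixed conformal spin $D$ is a finite matrix, but its size grows as $s^{n-2}$. Positivity does not prevent its nonzero eigenvalues from approaching zero as $s\to\infty$. To exclude this we regard the partons as particles in the hyperbolic disk, a picture familiar from large-spin conformal theory (14). We then divide their configurations into clusters, in the spirit of many-body spectral theory (15).

Throughout this section, $\Psi$ is a polynomial singlet orthogonal to $\mathcal M$. We must show that $\|\Psi\|\le C\|\nabla\Psi\|$ with $C$ independent of $\Psi$.

### 4.1. Widely Separated Clusters

Fix any partition of the partons into clusters $A_1,\dots,A_k$, which need not be color neutral. For $g=(g_1,\dots,g_k)\in G^k$, let $U(g)$ act by $\pi(g_b)$ on every parton of $A_b$.

Normalize Haar measure so that $\int dg\,|\langle\pi(g)u|v\rangle|^2=\|u\|^2\|v\|^2$. Tensor powers of $\pi$ are direct sums of discrete-series representations with conformal spin $j\ge1$. Their orthogonality relations (16) carry the factor $1/(2j-1)\le1$. Therefore

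$$
\int_{G^k}dg\,|\langle U(g)u|v\rangle|^2\le\|u\|^2\|v\|^2 \tag{8}
$$

for all $u$ and $v$, of any color. The same bound holds if the auxiliary particle is attached to one of the clusters.

Let $\Omega_R\subset G^k$ be the region in which the points $g_b(0)$ have mutual hyperbolic distances at least $R$. Call a vector $u$ *controlled* if for every $\epsilon>0$ there are $R$ and $C$, independent of $\Psi$, such that

$$
\Big(\int_{\Omega_R}dg\,|\langle U(g)u|\Psi\rangle|^2\Big)^{1/2}\le\epsilon\|\Psi\|+C\|\nabla\Psi\| . \tag{9}
$$

By Equation 8, the controlled vectors form a closed subspace. On any compact set of them, approximation by a finite subset shows that $R$ and $C$ can be chosen uniformly.

**Lemma.** *Every vector is controlled.*

*Proof.* Let $J_b^a$ denote the color current of the cluster $A_b$ alone. Section 3.1, applied to each cluster, shows that two kinds of vectors together span a dense subspace:

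1. products of molecular states of the separate clusters;
2. vectors $J_b^a[z^l]\Phi$, where $l\ge0$ and $\Phi$ is a monomial times a color tensor.

For the first kind, $U(g)u$ lies in $\mathcal M$, so the left side of Equation 9 vanishes.

For the second kind, take $b=1$. The idea is to replace the current of this cluster by a total current whose test function vanishes at the other clusters. Put $\mu_b=g_1^{-1}g_b$ and $w_b=\mu_b(0)$. For an integer $K$, define

$$
\eta(z)=z^l\prod_{b=2}^k\Big[1-\Big(\frac z{w_b}\Big)^K\Big]=z^l+\sum_{q=1}^{k-1}c_q(g)\,z^{l+qK}.
$$

Take $R$ large enough that $|w_b|^K\ge1/2$ on $\Omega_R$. Then $|c_q|\le3^n$, and $|\eta'|\le C_K$ on the closed disk. The total current satisfies

$$
J^a[\eta\circ g_1^{-1}]\,U(g)=U(g)\Big(J_1^a[\eta]+\sum_{b\ge2}J_b^a[\eta\circ\mu_b]\Big).
$$

Also, $(\eta\circ g_1^{-1})'=\pi(g_1)\eta'$. With the auxiliary particle attached to $A_1$, Equation 7 gives

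$$
\langle Uu|\Psi\rangle=\langle U(\eta'\otimes a\otimes\Phi)|\nabla\Psi\rangle-\langle UJ_1^a[\eta-z^l]\Phi|\Psi\rangle-\sum_{b\ge2}\langle UJ_b^a[\eta\circ\mu_b]\Phi|\Psi\rangle . \tag{10}
$$

We estimate each term in $L^2(\Omega_R)$. To do so, we expand the test function in powers of $z$, bound each coefficient by its supremum over $\Omega_R$, and apply Equation 8 term by term. Note that $\|z_i^m\Phi\|\le c\,m^{-1/2}$ for $m\ge1$. Here and below, $c$ denotes constants independent of $K$, $R$, and $\Psi$.

The first term is at most a $K$-dependent constant times $\|\nabla\Psi\|$. The second is at most $cK^{-1/2}\|\Psi\|$, and we fix $K$ to make it smaller than $\epsilon\|\Psi\|/2$.

In the third term, $\eta\circ\mu_b=\sum_{m\ge1}y_mz^m$ has no constant part, because $\eta(w_b)=0$. Its coefficients obey

$$
|y_m|\le\frac{C_K}{m},\qquad |y_m|\le 2^mC_K\,(1-|w_b|^2).
$$

The first bound follows from Cauchy's formula for $(\eta\circ\mu_b)'$ on the unit circle, where $\oint|\mu_b'|\,|dz|=2\pi$. The second follows from $|\mu_b(z)-w_b|\le1-|w_b|^2$ on the circle $|z|=1/2$. The third term is thus at most

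$$
c\,\|\Psi\|\sum_{b\ge2}\sum_{m\ge1}m^{-1/2}\sup_{\Omega_R}|y_m| .
$$

Each summand tends to zero as $R\to\infty$ and is bounded by $C_Km^{-3/2}$. By dominated convergence, this term is smaller than $\epsilon\|\Psi\|/2$ for large $R$. ∎

### 4.2. Summing over Configurations

Assign a group element $g_i$ to each parton. The orthogonality relations give

$$
\|\Psi\|^2=\sum_e\int_{G^n}dg\,\big|\langle e\otimes\pi(g_1)1\otimes\cdots\otimes\pi(g_n)1\,|\,\Psi\rangle\big|^2, \tag{11}
$$

where $e$ runs over an orthonormal color basis. Parton $i$ is located at $g_i(0)$. Call the lowest-numbered parton of a cluster its leader.

For a given partition, consider the configurations in which every parton is within distance $r$ of its leader and the leaders are at least $R$ apart. For each nonleader, write $g_i=g_{\rm leader}\,g_i'$. The $g_i'$ then range over a compact set, which has finite Haar measure. At fixed $g_i'$, the integral over the leaders is the one in Equation 9, with $u$ in a compact set.

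Let $B$ be the number of partitions of the $n$ partons. By the lemma, for each $r$ we can choose $R=R(r)$ so that, for every partition, this region contributes to Equation 11 at most

$$
\frac{1}{2B}\|\Psi\|^2+C(r)\|\nabla\Psi\|^2 .
$$

Set $r_n=0$ and $r_{k-1}=r_k+R(r_k)$. To each partition with $k$ clusters, assign the region with parameters $r_k$ and $R(r_k)$.

These $B$ regions cover $G^n$. To see this, start from $n$ one-parton clusters. Whenever there are $k$ clusters and two leaders are closer than $R(r_k)$, merge those two clusters. Every parton is then within $r_{k-1}$ of its leader. The process ends in one of the regions, because a single cluster has no separation condition.

Adding the contributions gives $\|\Psi\|^2\le\frac12\|\Psi\|^2+C\|\nabla\Psi\|^2$. This proves part (b).

## 5. EXPLICIT GAPS FOR TETRAQUARKS, PENTAQUARKS, AND DIBARYONS

The preceding argument gives no numerical value for the gap. To obtain one, we compare $D^2$ with $D$. This is the Bochner–Nakano method, which Teleman and collaborators developed for current algebras (17). We derive the identity directly and evaluate its curvature term for partons.

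### 5.1. The Square of the Kernel

Let $\Psi$ be a polynomial singlet. Put $\omega_l^a=Q_l^a\Psi$ and $\omega=\nabla\Psi$. By Equation 6,

$$
\|D\Psi\|^2=\sum_{k,l\ge1}\frac1{kl}\Big(\langle Q_l^a\omega_k^c|Q_k^c\omega_l^a\rangle+\langle\omega_k^c|[Q_k^c,Q_l^{a\dagger}]\,\omega_l^a\rangle\Big). \tag{12}
$$

All sums are finite. With $s_{-m}=s_m^\dagger$ and $Q^a_{-m}=Q_m^{a\dagger}$, the commutator is

$$
[Q_k^c,Q_l^{a\dagger}]=if^{cab}Q^b_{k-l}+\sum_i\Big([T^a,T^c]\,(s_{k-l}-s_ks_l^\dagger)+T^aT^c\,[s_k,s_l^\dagger]\Big)_i . \tag{13}
$$

**The current-algebra terms.** Define $t=l/(k+l)$ and

$$
Z=[Q_k^c,Q_l^a]\Psi=if^{cab}\omega^b_{k+l},\qquad S=Q_k^cQ_l^a\Psi-tZ .
$$

Under $(c,k)\leftrightarrow(a,l)$, $S$ is symmetric and $Z$ is antisymmetric. The first term of Equation 12 is

$$
\sum\frac1{kl}\Big(\|S\|^2+(2t-1)\,{\rm Re}\langle Z|S\rangle-t(1-t)\|Z\|^2\Big).
$$

In the contribution of $if^{cab}Q^b_{k-l}$, the terms with $k>l$ and $k<l$ are complex conjugates. After renaming $k-l$ as $k$, they add to

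$$
\sum\frac{2(1-t)}{kl}\Big({\rm Re}\langle Z|S\rangle+t\|Z\|^2\Big).
$$

The terms with $k=l$ give $3\sum_m\|\omega_m\|^2/m^2$, where $\|\omega_m\|^2=\sum_a\|\omega^a_m\|^2$, because $Q_0^b\omega_m^a=if^{bad}\omega_m^d$.

The cross terms combine into $\sum(kl)^{-1}{\rm Re}\langle Z|S\rangle$, which vanishes by symmetry. The terms in $\|Z\|^2$ combine into $3\sum_m(m-1)\|\omega_m\|^2/m^2$. The total is therefore $\sum\|S\|^2/(kl)+3\|\omega\|^2$.

**The one-parton terms.** For a one-parton operator $O_{kl}$, the form $\sum(kl)^{-1}\langle\omega_k|O_{kl}\,\omega_l\rangle$ is the expectation value in $\omega$ of the map

$$
\zeta^{l-1}z^m\ \mapsto\ \frac1l\sum_k\zeta^{k-1}O_{kl}z^m=\sum_{k=1}^{N-1}c_k\,\zeta^{k-1}z^{N-k-1},\qquad N=l+m+1 .
$$

For the two operators in Equation 13, the coefficients are, respectively,

$$
c_k=\frac1l\Big[\min\Big(1,\frac{N-k}{m+1}\Big)-\frac{N-k}{N}\Big],\qquad
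c_k=\frac1l\Big[\frac{N-k}{N}-\max\Big(0,\frac{m+1-k}{m+1}\Big)\Big].
$$

Both sequences vanish at $k=0$ and $k=N$. Each is linear apart from one kink, where the slope drops by $1/[l(m+1)]$. The kink is at $k=l$ in the first case and at $k=m+1$ in the second.

Now apply the pair Casimir operator $-\partial_\zeta\partial_z(\zeta-z)^2$, whose eigenvalues are $(\ell+1)(\ell+2)$. Multiplication by $(\zeta-z)^2$ takes second differences of $c_k$, and the derivatives remove the two end terms. The results are $\zeta^{l-1}z^m$ and $\zeta^mz^{l-1}$. The first map is thus the inverse Casimir operator. The second is that inverse times the exchange $\zeta\leftrightarrow z$, which equals $(-1)^\ell$.

Let $\kappa_i$ and $\tau_i$ be the color operators

$$
(\kappa_i\omega)^c=[T_i^a,T_i^c]\,\omega^a,\qquad(\tau_i\omega)^c=T_i^aT_i^c\,\omega^a .
$$

Labeling the auxiliary particle by 0, we have obtained the exact identity

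$$
\|D\Psi\|^2=\sum\frac{\|S\|^2}{kl}+\Big\langle\omega\,\Big|\,3+\sum_{i=1}^n\frac{\kappa_i+(-1)^{\ell_{0i}}\tau_i}{(\ell_{0i}+1)(\ell_{0i}+2)}\,\Big|\,\omega\Big\rangle . \tag{14}
$$

Although the pair kernels $h_{ij}$ are unbounded, the operator in the last term is bounded.

### 5.2. The Color Algebra

We have $\kappa_i=T_0\cdot T_i$. The difference $\tau_i-\kappa_i$ sends $\omega^a$ to $T_i^cT_i^a\omega^a$, so it is $C_F=4/3$ times the projector on the triplet in $8\otimes3$. This gives the following values, which also hold for an antiquark with the representations conjugated.

| Color of the pair $(0,i)$ | $\kappa_i$ | $\tau_i$ | Lower bound on the $i$th fraction in Equation 14 |
|---|---|---|---|
| $3$ | $-3/2$ | $-1/6$ | $-5/6$ |
| $\bar 6$ | $-1/2$ | $-1/2$ | $-1/2$ |
| $15$ | $1/2$ | $1/2$ | $0$ |

The last column equals $-\frac14+\frac38\kappa_i+\frac18\tau_i$ in each row. Because $\omega$ is an overall color singlet, $\sum_i\kappa_i=-T_0^2=-3$.

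To sum the $\tau_i$, define $(\theta_i\omega)^c=d^{acb}T_i^b\omega^a$. Then

$$
\tau_i=\tfrac16+\tfrac12\kappa_i\pm\tfrac12\theta_i,
$$

with the upper sign for quarks and the lower sign for antiquarks. On a singlet, $\sum_i\theta_i=0$, because the double contraction of $d^{abc}$ with $f^{abc}$ vanishes. For an antiquark, the table gives $-\theta_i=2\tau_i-\kappa_i-\frac13\ge-\frac56$. By charge conjugation we may take $\bar n$ to be the number of antiquarks, and then

$$
\sum_i\tau_i=\frac n6-\frac32-\sum_{\rm antiquarks}\theta_i\ \ge\ \frac n6-\frac32-\frac{5\bar n}6 .
$$

Dropping the positive first term of Equation 14, we find

$$
\|D\Psi\|^2\ge\Big[3-\frac n4-\frac98+\frac18\Big(\frac n6-\frac32-\frac{5\bar n}6\Big)\Big]\|\omega\|^2=\frac{81-11n-5\bar n}{48}\,\langle\Psi|D\Psi\rangle . \tag{15}
$$

Apply this to an eigenfunction of $D$ with nonzero eigenvalue. Because $\Gamma=2n/3+2D$, part (c) follows.

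As a check, take $\Psi$ of degree one. Then $S=0$ and every $\ell_{0i}=0$, so Equation 14 gives the nonzero eigenvalue exactly. It yields $D=4/3$ for a meson and $D=1$ for a baryon, in agreement with Equation 2. In particular, Equation 5 is saturated for three quarks.

## 6. NONUNIVERSAL ASYMPTOTIC AMPLITUDES

The distribution amplitude of an ordinary hadron loses all memory of its initial shape. A multiquark amplitude with aligned helicities does not.

Let $L=\alpha_s(Q^2)/\alpha_s(Q_0^2)\le1$ and $\beta_0=11-2n_f/3$. The solution of Equation 1 is $\phi(Q)=L^{\Gamma/\beta_0}\phi(Q_0)$. For every initial amplitude of finite norm, the theorem gives

$$
\big\|L^{-2n/(3\beta_0)}\phi(Q)-P\phi(Q_0)\big\|\ \le\ L^{\gamma_{\rm gap}/\beta_0}\,\|(1-P)\phi(Q_0)\| . \tag{16}
$$

If $P\phi(Q_0)\ne0$, the asymptotic shape is therefore the molecular part of the initial amplitude. The ratio $\|(1-P)\phi\|^2/\|P\phi\|^2$ decreases monotonically, at least as fast as $L^{2\gamma_{\rm gap}/\beta_0}$. For a dibaryon with $n_f=3$, this guaranteed exponent is $5/36$.

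There are also infinitely many exact one-loop scaling laws. For each partition $p$ and each polynomial $F$,

$$
\int[dx]\,F(X_1,X_2,\dots)\;e_p^\dagger\,\phi(x,Q)\ \propto\ L^{2n/(3\beta_0)} . \tag{17}
$$

The sharing of momentum among the color-singlet clusters thus does not evolve at all.

### 6.1. The Spin-Three Dibaryon

These results apply directly to the leading-twist amplitude of the $d^*(2380)$ with helicity $\pm3$. The infinite degeneracy survives the Pauli principle. Let $\chi$ be the isoscalar $\Delta\Delta$ flavor state, let $X=x_1+x_2+x_3$, and consider

$$
\psi_s=\Big(1-\sum_{i\le3<j}\Pi_{ij}\Big)\,\chi\;e_{123|456}\;C_s^{11/2}(2X-1),\qquad s=0,2,4,\dots, \tag{18}
$$

where $\Pi_{ij}$ exchanges quarks $i$ and $j$. The product on the right is antisymmetric within each triple and under exchange of the triples, so $\psi_s$ is totally antisymmetric.

Each of the nine exchanges has color overlap $1/3$ and flavor overlap $-1/3$. The squared norm is therefore a positive multiple of $1+\xi_s$, where $\xi_s$ is the normalized overlap of the Gegenbauer polynomial with its image under $x_3\leftrightarrow x_4$. The polynomial is not odd under this exchange, so $\xi_s>-1$ and $\psi_s\neq0$.

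Every even degree thus supplies an eigenfunction with the same lowest anomalous dimension, 4. The usual asymptotic form is only the member $s=0$ of this family.

### 6.2. The Deuteron

For quarks of mixed helicity, the kernel acquires the additional bounded term (6, 9)

$$
V=\sum_{i\uparrow,\,j\downarrow}\frac{2\,T_i\cdot T_j}{(\ell_{ij}+1)(\ell_{ij}+2)} . \tag{19}
$$

The operator $D$ does not depend on helicity. Hence $2D\ge\frac58(1-P)$ and $DP=0$ hold for the deuteron as well. The helicity-independent part of gluon exchange, which contains all the soft-gluon logarithms, can only damp hidden color. Any production of it comes from Equation 19.

In addition, the derivative-free deuteron amplitudes of References 2, 3, and 5 have constant $\psi$ and so lie entirely in $\mathcal M$. They are antisymmetrized superpositions of baryon pairs, including $\Delta\Delta$.

The theorem does not determine the lowest eigenvalue of $2D+V$, and we make no claim about that eigenvalue or about the normalization of the deuteron form factor. All of our statements are restricted to one loop and massless quarks. Higher orders may split the degeneracy.

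## 7. CONCLUSIONS

We have determined the asymptotic one-loop evolution of every color-singlet system of quarks and antiquarks with aligned helicities. The result bears on three common expectations.

1. *An 80% probability for color-octet clusters signals short-distance dynamics.* This probability follows from Fermi statistics and is the same for every six-quark singlet at every scale.
2. *Evolution builds up hidden color.* For aligned helicities, evolution removes the nonmolecular component, and a gap uniform in conformal spin controls the rate for any number of partons.
3. *A distribution amplitude has a universal asymptotic shape.* For aligned multiquark states, only the internal shapes of the constituent hadrons become universal. Their relative momentum distribution retains its nonperturbative form.

## LITERATURE CITED

1. Brodsky SJ, de Téramond G, Karliner M. *Annu. Rev. Nucl. Part. Sci.* 62:1 (2012)
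2. Brodsky SJ, Ji CR, Lepage GP. *Phys. Rev. Lett.* 51:83 (1983)
3. Ji CR, Brodsky SJ. *Phys. Rev. D* 34:1460 (1986)
4. Bashkanov M, Brodsky SJ, Clement H. *Phys. Lett. B* 727:438 (2013)
5. Krivenko-Emetov YD, Myroshnykova I. arXiv:2605.08225 (2026)
6. Braun VM, Derkachov SE, Korchemsky GP, Manashov AN. *Nucl. Phys. B* 553:355 (1999)
7. Belitsky AV, Braun VM, Gorsky AS, Korchemsky GP. arXiv:hep-th/0407232 (2004)
8. Harvey M. *Nucl. Phys. A* 352:301 (1981)
9. Lepage GP, Brodsky SJ. *Phys. Rev. D* 22:2157 (1980); Bukhvostov AP, Frolov GV, Lipatov LN, Kuraev EA. *Nucl. Phys. B* 258:601 (1985)
10. Braun VM, Manashov AN, Rohrwild J. arXiv:0908.1684 (2009)
11. Lucha W, Melikhov D, Sazdjian H. arXiv:1908.10164 (2019)
12. Baiguera S, Harmark T, Wintergerst N. arXiv:2009.03799 (2020)
13. Linshaw AR, Song B. Standard monomials and invariant theory for arc spaces III: special linear group. arXiv:2108.08991 (2021), main theorem, part 1
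14. Kravchuk P, Mann JA. AdS $N$-body problem at large spin. arXiv:2412.12328 (2024)
15. Hunziker W. *Helv. Phys. Acta* 39:451 (1966)
16. Bargmann V. *Ann. Math.* 48:568 (1947)
17. Teleman C. *Commun. Math. Phys.* 173:265 (1995); Fishel S, Grojnowski I, Teleman C. arXiv:math/0411355 (2004)
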